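\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\veps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GY}{\mathcal{G}^Y}
\newcommand{\GN}{\mathcal{G}^N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharper Memory--Query Tradeoffs for Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many uniformly random adjacency-matrix queries an algorithm with $s$ bits of memory needs to estimate the correlation clustering cost of an $n$-vertex graph within $\veps n^2$. Garg, He and Papakonstantinou proved the lower bound $\Omega(\min\{n^{5/4}/(\veps^2\sqrt s),\,n^2/s\})$ for $s<\sqrt n$. We improve it to
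\[
\tilde\Omega\left(n^2\cdot\min\left\{\frac1{s\veps^2},\ \frac1{s^2\veps^6},\ 1+\frac1{s\veps}\right\}\right).
\]
For constant $\veps$ we obtain $\Omega(n^2/s^2)$, and we give an algorithm that matches this up to a factor $O(\log^2 n)$ for $s\le n^{1/2-\delta}$. For polynomially small $\veps$, the lower bound is superquadratic in $n$ when memory is small, and it remains informative well beyond $\sqrt n$ bits. At $\veps=n^{-1/4}$, for example, the optimal number of queries is out of reach without nearly linear memory. The lower bounds also hold for max cut and minimum bisection.
\end{abstract}

\section{Introduction}

Correlation clustering asks for a partition of the vertices of a graph that disagrees with the graph on as few pairs as possible. A pair is a disagreement if it is an edge between two clusters or a non-edge inside one. When the graph is too large to store, a natural goal is to estimate the optimal number of disagreements, the \emph{cost}, up to an additive error $\veps n^2$. This paper determines more precisely how the number of observations needed for this task depends on the memory, when the algorithm cannot choose what it observes.

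The problem was introduced by Bansal, Blum and Chawla \cite{BBC04}, and the cost version has been studied in data streams \cite{ASW23}. An algorithm that chooses its queries can estimate the value of dense partition problems with a number of queries that depends only on $\veps$ \cite{GGR98}; see \cite{BK26,He26} for recent bounds on max cut. We work in the \emph{random query model} of Raz and Zhan \cite{RZ20}, where each query returns a uniformly random pair of vertices and tells whether it is an edge. With unlimited memory, $O(n/\veps^2)$ random queries are sufficient \cite{BCPV19} and $\Omega(n/\veps^2)$ are necessary \cite{GHP26}. The main theorem of Garg, He and Papakonstantinou \cite{GHP26} states that an algorithm with $\omega(\log n)\le s<\sqrt n$ bits of memory needs
\begin{equation}\label{eq:old}
q=\Omega\left(\min\left\{\frac{n^{5/4}}{\veps^2\sqrt s},\ \frac{n^2}{s}\right\}\right)
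\end{equation}
queries. To our knowledge this is the best previous tradeoff. The other lower bounds in this model \cite{RZ20,Din24,GSV26} concern the exact computation of Boolean functions and are driven by sensitive input bits. They do not apply directly to an approximation problem in which one bit changes the value by at most one.

\subsubsection*{A stronger query--space tradeoff}

\paragraph{Theorem 1 (Informal -- restated as Theorem~\ref{thm:main}).}
\emph{An algorithm in the random query model that uses $s\ge\log_2 n$ bits of memory and estimates the correlation clustering cost within $\veps n^2$ makes $q$ queries, where}
\[
q=\begin{cases}
\tilde\Omega\big(n^2/(s\veps)\big)&\text{if } s\le \veps^{-1},\\
\tilde\Omega\big(n^2\big)&\text{if } \veps^{-1}\le s\le \veps^{-2},\\
\tilde\Omega\big(n^2/(s\veps^2)\big)&\text{if } \veps^{-2}\le s\le \veps^{-4},\\
\tilde\Omega\big(n^2/(s^2\veps^6)\big)&\text{if } s\ge \veps^{-4}.
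\end{cases}
\]
\emph{In addition, $q=\Omega(\min\{n^2/(s^2\veps^2),\,n^2\})$, with no logarithmic loss.}

\medskip
The last statement already implies \eqref{eq:old} throughout its range. The table compares the bounds in four settings, ignoring logarithmic factors.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcc}
\hline
Setting & \cite{GHP26} & This paper\\
\hline
Queries for constant $\veps$ and $s\le\sqrt n$ & $n^{5/4}/\sqrt s$ & $n^2/s^2$\\
Queries for $\veps=n^{-1/4}$ and polylogarithmic $s$ & $n^{7/4}$ & $n^{9/4}$\\
Queries for $\veps=n^{-1/4}$ and $\sqrt n\le s\le n$ & $n^{3/2}$ & $n^{5/2}/s$\\
Memory for $\veps=n^{-1/4}$ and $q=\tilde O(n/\veps^2)$ & $\sqrt n$ & $n$\\
\hline
\end{tabular}
\end{center}

Two limits of the earlier method are passed. First, the proof of \eqref{eq:old} replaces the input by a stream in which the graph is periodically resampled. An algorithm can notice this replacement after $\tilde O(n^2/s)$ queries, so that route cannot give more. Our bound holds even in regimes where every pair is seen polynomially many times. Second, the communication problem behind \eqref{eq:old} becomes easy at about $\sqrt n$ bits. Theorem~1 shows that for $\veps\ge n^{-1/2+\delta}$, using $\tilde O(n/\veps^2)$ queries requires $\tilde\Omega(\min\{n,\sqrt n/\veps^2\})$ bits.

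\subsubsection*{A matching algorithm for constant error}

One way to estimate the cost is to fix about $s$ vertices and collect about $s$ random pairs among them. For constant $\veps$ this takes $\tilde O(n^2/s)$ queries. We show that a second factor of $s$ can be saved on every graph.

\paragraph{Theorem 2 (Informal -- restated as Theorem~\ref{thm:upper}).}
\emph{For fixed $\veps,\delta>0$, the cost can be estimated within $\veps n^2$ using $s$ bits of memory and $O(n^{1+\delta}+n^2\log^2n/s^2)$ random queries, provided that $s$ is at least a suitable constant times $\log n$.}

\medskip
For constant $\veps\le1/20$, the query complexity is therefore $\tilde\Theta(n^2/s^2)$ when $s\le n^{1/2-\delta}$, and $n^{1+o(1)}$ when $s\ge\sqrt n$.

\subsection{Our techniques}

\subsubsection{The lower bound}

We keep the hard distribution of \cite{GHP26}, which is a dense noisy version of that of \cite{KKS15}. There is a hidden vector $x\in\{\pm1\}^n$, and the sign of each pair $uv$ has mean $\rho x_ux_v$, where $\rho=\Theta(\veps)$. The task is to tell this graph from a uniformly random one. We first study the task when every sample has fresh noise, and then deal with repeated queries.

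\paragraph{Fresh noise.}
We follow the KL divergence between the two distributions of the memory state. This use of the chain rule appears in \cite{JT19} and, in a mutual information form, in the same vector problem of \cite{GHP26}. If the memory holds $J$ bits of information about $x$, a level-two inequality shows that one sample adds $O(\rho^2J^2/n^2)$ to the divergence. The trivial bound $J\le s$ gives $q=\Omega(n^2/(s^2\rho^2))$. Hybrid arguments, used for such problems in \cite{KKS15,GKR20,GHP26}, add up statistical distances instead of divergences, and this is where they lose. A different framework for planted detection with bounded memory is developed in \cite{GHPS26}.

\paragraph{The memory knows much less than $s$ bits.}
A stored sample carries only about $\rho^2$ bits of information about $x$. We prove that no use of the memory does much better: $J=\tilde O(1+s\rho^2)$ until about $n^2/(s\rho^2)$ samples have been read. The outline comes from lower bounds for learning \cite{Raz17,GRT18,GKLR21}. One truncates the computation, bounds a high moment of its correlation with a fixed test function, and takes a union bound over states. We need a moment of order about $1/\rho^2$. At that order, rare samples that change the correlation by a factor $1+\Omega(\rho)$ would dominate. Our new step is to absorb each such sample into the test function. The absorbed samples form a small subgraph of the random graph of all samples. Such subgraphs are sparse, and sparsity limits their total effect to $\tilde O(\rho^2)$ per sample.

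\paragraph{Repeated queries.}
We never compare a fixed graph with an inconsistent stream. Instead, we move the planted bias from the \emph{answers} to the \emph{sampling frequencies}. Take a uniformly random graph, and show a pair slightly more often if its sign agrees with $x$. This stream is consistent. It can also be generated from fresh-noise samples, by discarding those that contradict the graph. We then interpolate between this stream and the planted one. The derivative along the interpolation measures the gap between deleting a pair altogether and the linear prediction of the effect of that deletion. We bound the sum of these gaps in terms of time and memory. Deleting one coordinate is the idea behind the missing element arguments of \cite{RZ20,Din24}. As in \cite{GSV26}, we fix the input and measure information about the query positions. The interpolation and the bound on the linearization error are, as far as we know, new.

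\subsubsection{The algorithm}

From each of two given vertices, grow a tree of constant depth with $m$ leaves. After about $n^2/m^2$ queries some query joins the two sets of leaves, and this produces a uniformly random path between the roots. We can thus estimate entries of \emph{high} powers of the signed adjacency matrix. A polynomial with only high-degree terms approximates the identity function on $[-1,1]$. So these powers determine the matrix up to a small spectral error, which is enough to estimate the cost. Collisions of random walks are used in a related way by spectral clustering oracles \cite{GKLMS21}, including memory-bounded ones \cite{SZPH26}, in the adjacency-list model. Random walks are sampled from random-order streams in \cite{KKP22}.

\paragraph{Toward a tight bound for small $\veps$.}
We do not have a matching algorithm when $\veps$ is polynomially small. We suspect that the first two cases of Theorem~1 can be raised to $\tilde\Omega(n^2/(s\veps^2))$, but we do not prove this. We also do not address the bounds of \cite{GHP26} for finding a partition with chosen queries.

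\section{Preliminaries}

Throughout, $n$ is sufficiently large, $V=[n]$ and $N=\binom n2$. The letter $e$ denotes a pair $\{u,v\}\in\binom V2$, and for $x\in\{\pm1\}^n$ we write $x_e=x_ux_v$. The notation $\tilde O,\tilde\Omega$ hides powers of $\log n$. For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ is the Frobenius norm.

\paragraph{Basics of information theory.}
Information is measured in nats. The symbols $\E_x$, $\Pr_x$ and $\|f\|_2$ refer to the uniform distribution on $\{\pm1\}^n$. For a distribution $\nu$ on $\{\pm1\}^n$, let $\nu(f)$ be the mean of $f$ under $\nu$, and let $D(\nu)$ be the KL divergence of $\nu$ from the uniform distribution. If $\nu$ has density $f$ with respect to the uniform distribution, Jensen's inequality gives $D(\nu)\le\ln\|f\|_2^2$. We also use the Gibbs variational principle: for every real function $F$,
\begin{equation}\label{eq:gibbs}
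\ln\E_x\exp(F(x))=\max_\nu\{\nu(F)-D(\nu)\}.
\end{equation}

\begin{lemma}[Level-one inequality]\label{lem:level1}
Let $Y_i$ be finitely many independent discrete random variables with mean zero and $|Y_i|\le8$. If a random variable $M$ takes at most $\exp(S)$ values, then $\sum_i\E\big[\E[Y_i\mid M]^2\big]\le128S$.
\end{lemma}

\begin{proof}
By Pinsker's inequality the $i$th term is at most $128\,I(Y_i;M)$. By independence, $\sum_iI(Y_i;M)\le I((Y_i)_i;M)\le S$.
\end{proof}

\begin{definition}
A multiset $\Gamma$ of pairs is \emph{$(p,\lambda)$-sparse} if every $W\subseteq V$ contains at most $p|W|^2+\lambda|W|$ pairs of $\Gamma$, counted with multiplicity.
\end{definition}

\begin{lemma}[Level-two inequality on sparse graphs]\label{lem:level2}
There is an absolute constant $C_0$ such that for every $(p,\lambda)$-sparse $\Gamma$ and every distribution $\nu$ on $\{\pm1\}^n$,
\[
\sum_{e\in\Gamma}\nu(x_e)^2\le C_0\big((p+\lambda)D(\nu)+pD(\nu)^2\big).
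\]
In particular, the sum over all $N$ pairs is at most $C_0(D(\nu)+D(\nu)^2)$.
\end{lemma}

The case of all pairs is a form of the usual level-two inequality (compare \cite{GKKRW07}). The proof is in Appendix~\ref{app:level2}.

\paragraph{Poisson processes.}
Let $Z_i(t)$ be finitely many independent Poisson processes with rates $r_i$, and let $\tilde Z_i(t)=Z_i(t)-r_it$. Integrals of bounded predictable processes $a_i,a_i'$ against the $\tilde Z_i$ have mean zero and satisfy the standard isometry (see \cite{Bre81})
\begin{equation}\label{eq:isometry}
\E\Big[\Big(\sum_i\int_0^\tau a_i\,d\tilde Z_i\Big)\Big(\sum_i\int_0^\tau a'_i\,d\tilde Z_i\Big)\Big]=\sum_ir_i\int_0^\tau\E[a_i(t)a_i'(t)]\,dt.
\end{equation}

\paragraph{Graph notation and problem definitions.}
We identify a graph $G$ with its signed adjacency matrix $A$. Here $A_e=1$ for an edge, $A_e=-1$ for a non-edge, and the diagonal is zero. Let $\OPT(G)$ be the minimum number of disagreements of a partition $\mathcal C$ of $V$. The graph has $N/2+\frac14\one^\top A\one$ edges, and each pair $e$ placed inside a cluster changes the number of disagreements by $-A_e$. Hence
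\begin{equation}\label{eq:opt}
\OPT(G)=\frac N2+\frac14\one^\top A\one-\frac12\max_{\mathcal C}\sum_{C\in\mathcal C}\one_C^\top A\one_C .
\end{equation}
For any symmetric $k\times k$ matrix $B$ and any partition $\mathcal C$ of $[k]$,
\begin{equation}\label{eq:spectral}
\Big|\sum_{C\in\mathcal C}\one_C^\top B\one_C\Big|\le\|B\|\sum_{C\in\mathcal C}|C|=k\|B\|.
\end{equation}

\section{Memory--query tradeoffs in the random query model}

\paragraph{The random query model.}
Each query returns $(e,A_e)$ for an independent uniformly random pair $e$. A deterministic algorithm with $q$ queries and $s$ bits of memory is a branching program of length $q$ and width $2^s$. Its transitions are arbitrary functions of the time, the current state and the current sample, and its output is a function of the last state. A randomized algorithm is a distribution over such programs.

\begin{theorem}\label{thm:main}
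There is an absolute constant $c>0$ such that the following holds. Let $10/\sqrt n\le\veps\le1/20$ and $s\ge\log_2n$, and put $\bar\veps=\veps\ln n$. Suppose that a randomized algorithm with $q$ random queries and $s$ bits of memory estimates $\OPT(G)$ within $\veps n^2$ with probability at least $2/3$, for every $n$-vertex graph $G$. Then both of the following hold:
\begin{align*}
\textnormal{(a)}\quad&q\ge cn^2\min\left\{\frac1{s^2\veps^2},\ 1+\frac1{s\veps}\right\},\\
\textnormal{(b)}\quad&q\ge cn^2\min\left\{\frac1{s\bar\veps^2},\ \frac1{s^2\bar\veps^6},\ 1+\frac1{s\veps}\right\}.
\end{align*}
\end{theorem}

Section~\ref{sec:input} reduces the theorem to a distinguishing problem. Section~\ref{sec:fresh} treats that problem with fresh noise, Section~\ref{sec:repeat} handles repeated queries, and Section~\ref{sec:proof} combines the two. Max cut and minimum bisection are covered in Appendix~\ref{app:cut}.

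\subsection{Input distribution}\label{sec:input}

Fix $0<\rho\le1/2$ and write $\bar\rho=\rho\ln n$.
\begin{itemize}
\item \textbf{The YES distribution $\GY$.} Draw $x\in\{\pm1\}^n$ uniformly. Then draw the signs $A_e$ independently, with mean $\rho x_e$.
\item \textbf{The NO distribution $\GN$.} Draw the signs $A_e$ independently and uniformly.
\end{itemize}
The \emph{advantage} of an algorithm is the absolute difference between its acceptance probabilities in the two cases.

\begin{lemma}\label{lem:gap}
Let $10/\sqrt n\le\veps\le1/20$ and $\rho=10\veps$. There are numbers $a<b$ with $b-a>2\veps n^2$ such that $\OPT(G)\le a$ with probability $1-o(1)$ under $\GY$, and $\OPT(G)\ge b$ with probability $1-o(1)$ under $\GN$.
\end{lemma}

\begin{proof}
Under $\GN$ we have $\|A\|\le3\sqrt n$ with probability $1-o(1)$ \cite{FK81}. Then \eqref{eq:opt} and \eqref{eq:spectral} give $\OPT(G)\ge b:=N/2-3n^{3/2}$. Under $\GY$, the number of disagreements of the partition $x$ is binomial with parameters $N$ and $(1-\rho)/2$. By Chebyshev's inequality it is at most $a:=(1-\rho)N/2+n^{3/2}$ with probability $1-o(1)$. Finally, $b-a=2.5\,\veps n(n-1)-4n^{3/2}>2\veps n^2$.
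\end{proof}

\begin{proposition}\label{prop:indist}
There is an absolute constant $c>0$ such that the following holds for $n^{-1/2}\le\rho\le1/2$ and $s\ge\log_2n$. Suppose that $q\le cn^2(1+1/(s\rho))$, and that
\[
q\le\frac{cn^2}{s^2\rho^2}\qquad\text{or}\qquad q\le cn^2\min\left\{\frac1{s\bar\rho^2},\frac1{s^2\bar\rho^6}\right\}.
\]
Then every algorithm with $q$ random queries and $s$ bits of memory has advantage at most $1/4$ in distinguishing $\GY$ from $\GN$.
\end{proposition}

\subsection{The hidden partition problem with fresh noise}\label{sec:fresh}

\paragraph{The problem.}
A program reads $T$ samples $z_t=(e_t,b_t)$, where the pairs $e_t$ are independent and uniform. Under the planted distribution $P$, a uniform $x\in\{\pm1\}^n$ is drawn first, and the signs $b_t$ are then independent with means $\rho x_{e_t}$. Under the null distribution $Q$, the signs are independent and uniform. Two samples of the same pair need not agree. We write $p=T/N$.

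\begin{lemma}\label{lem:fresh}
There is an absolute constant $c_0>0$ such that the following holds for $S\ge\ln n$ and $T\le n^3$. Suppose that
\[
pS^2\rho^2\le c_0\qquad\text{or}\qquad\max\{pS\bar\rho^2,\ pS^2\bar\rho^6\}\le c_0 .
\]
Then every deterministic program of length $T$ and width at most $\exp(S)$ distinguishes $P$ from $Q$ with advantage at most $1/20$.
\end{lemma}

Fix such a program. Let $M_t$ be its state after $t$ samples, and let $P_t$ and $Q_t$ be the laws of $M_t$. We discard unreachable states. Let $\mu_{t,m}$ be the law of $x$ given $M_t=m$ under $P$, and let $D_t=D(\mu_{t,M_t})$.

\begin{lemma}\label{lem:chain}
We have $\KL(P_T\|Q_T)=O(\rho^2p)\cdot\max_{t\le T}\E_P[1+D_t^2]$. Moreover, $\E_P[D_t^2]=O(S^2)$ for every $t$.
\end{lemma}

\begin{proof}
Under $P$, given $M_t=m$ and $e_{t+1}=e$, the sign $b_{t+1}$ has mean $\rho\,\mu_{t,m}(x_e)$. A sign with mean $a$ has divergence at most $a^2$ from a uniform sign. By data processing and the chain rule,
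\[
\KL(P_{t+1}\|Q_{t+1})\le\KL(P_t\|Q_t)+\frac{\rho^2}{N}\,\E_P\sum_e\mu_{t,M_t}(x_e)^2 .
\]
Apply Lemma~\ref{lem:level2} and sum over $t$ to get the first statement.

The density of $\mu_{t,m}$ is at most $1/P_t(m)$, so $D_t\le\ln(1/P_t(M_t))$. There are at most $\exp(S)$ states, so this quantity exceeds $S+u$ with probability at most $\exp(-u)$. This gives the second statement.
\end{proof}

The next lemma is the main step of this subsection.

\begin{lemma}\label{lem:info}
There are absolute constants $c_1,C_1>0$ such that, if $pS\bar\rho^2\le c_1$, then $\E_P[D_t^2]=O(J^2)$ for every $t\le T$, where
\[
J=C_1\left(\ln n+S\rho^2\ln^3n\right).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fresh}]
Under the first hypothesis, Lemma~\ref{lem:chain} gives $\KL(P_T\|Q_T)=O(\rho^2pS^2)=O(c_0)$. Under the second, Lemmas~\ref{lem:chain} and~\ref{lem:info} give
\[
\KL(P_T\|Q_T)=O(\rho^2pJ^2)=O(p\bar\rho^2+pS^2\bar\rho^6)=O(c_0).
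\]
Pinsker's inequality completes the proof when $c_0$ is small.
\end{proof}

The rest of the subsection proves Lemma~\ref{lem:info}. We take $C_1$ large and $c_1$ small, in terms of $C_0$. If $J>S$, the lemma follows from Lemma~\ref{lem:chain}, so assume $J\le S$. Set
\[
\lambda=4\ln n,\qquad\beta=16\bar\rho,\qquad k=\lceil20S/J\rceil,\qquad h=\lceil2kJ\rceil .
\]
Then $20S\le kJ\le21S$ and $h\le43S$. Also $\beta\le1/2$, because $J\le S$ implies $C_1\rho^2\ln^3n\le1$.

\paragraph{Sparse sets of samples.}
Call a multiset of samples \emph{sparse} if its multiset of pairs is $(p,\lambda)$-sparse. Every submultiset of a sparse multiset is sparse. Let $\Gamma_t$ be the multiset $\{z_1,\dots,z_t\}$. We write $+$ for the union of multisets. For a multiset $H$ of samples, define the positive function
\[
\phi_H(x)=\prod_{(e,b)\in H}(1+\beta bx_e).
\]

\begin{claim}\label{clm:sparse}
Under either distribution, $\Gamma_T$ is sparse with probability at least $1-2n^{-6}$. If $H$ is sparse and $|H|\le h$, then $\|\phi_H\|_2\le\exp(J/10)$.
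\end{claim}

\begin{proof}
The number $\xi$ of samples inside a fixed set of $j\ge2$ vertices is binomial with mean at most $pj^2/2$. Hence $\E\exp(\xi)\le\exp(pj^2)$, and $\Pr[\xi>pj^2+\lambda j]\le n^{-4j}$. A union bound over sets gives failure probability at most $\sum_{j\ge2}n^{-3j}\le2n^{-6}$.

For the second statement, note that $\phi_H^2\le\exp(2\beta\sum_{(e,b)\in H}bx_e)$. By \eqref{eq:gibbs}, Cauchy--Schwarz and Lemma~\ref{lem:level2},
\[
\ln\|\phi_H\|_2^2\le\max_{D\ge0}\left\{2\beta\sqrt{C_0h(p+\lambda)D}+2\beta\sqrt{C_0hp}\,D-D\right\}.
\]
We have $\beta^2hp=O(pS\bar\rho^2)=O(c_1)$, so $2\beta\sqrt{C_0hp}\le1/2$ when $c_1$ is small. The maximum is then at most
\[
2C_0\beta^2h(p+\lambda)=O(1+S\rho^2\ln^3n).
\]
This is at most $J/5$ when $C_1$ is large.
\end{proof}

\paragraph{The truncated likelihood.}
The likelihood ratio of a state given $x$ is
\[
L_t(m,x)=\frac{P[M_t=m\mid x]}{Q_t(m)}=\E_Q\Big[\prod_{i\le t}(1+\rho b_ix_{e_i})\ \Big|\ M_t=m\Big].
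\]
We stop the computation when this ratio, computed over the runs that have not yet stopped, becomes large. We also stop when the samples cease to be sparse. Formally, let $w_0(x)=1$ and define recursively
\begin{align*}
\ell_t(m,x)&=\E_Q[w_t(x)\mid M_t=m],\\
w_{t+1}(x)&=w_t(x)\cdot\one[\ell_t(M_t,x)\le\exp(J)]\cdot\one[\Gamma_{t+1}\text{ is sparse}]\cdot(1+\rho b_{t+1}x_{e_{t+1}}).
\end{align*}
Clearly $0\le\ell_t\le L_t$. Under $Q$, the sample $z_{t+1}$ is independent of the past, and $(M_t,z_{t+1})$ determines $M_{t+1}$. Conditioning first on $(M_t,z_{t+1})$ therefore shows that, at all times,
\begin{equation}\label{eq:cap}
\ell_t(m,x)\le2\exp(J).
\end{equation}

\begin{claim}\label{clm:moment}
Let $B\subseteq\{\pm1\}^n$ be a fixed set with $\Pr_x[B]\ge\exp(-1.2J)$, and let $g=\one_B/\Pr_x[B]$. Then for every $t\le T$,
\[
\E_Q\Big[\big(\E_x[\ell_t(M_t,x)g(x)]\big)^k\Big]\le\exp(0.8kJ).
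\]
\end{claim}

\begin{proof}
We have $\|g\|_\infty\le\exp(1.2J)$ and $\|g\|_2\le\exp(0.6J)$. For a multiset $H$ of samples, define
\[
\ell_t^H(m,x)=\E_Q\big[w_t(x)\,\one[\Gamma_t+H\text{ is sparse}]\mid M_t=m\big],
\qquad
X_t^H(m)=\E_x\big[\ell^H_t(m,x)\,g(x)\,\phi_H(x)\big].
\]
One can think of $H$ as a set of future samples that have been absorbed into the test function. Note that $\ell_t^\emptyset=\ell_t$, that $\ell_t^{H+z}\le\ell_t^H$ for every sample $z$, and that $\ell_t^H=0$ unless $H$ is sparse. Put
\[
v_t(j)=\max_{|H|=j}\E_Q\big[X_t^H(M_t)^k\big].
\]
We must bound $v_t(0)$. By Cauchy--Schwarz, Claim~\ref{clm:sparse} and \eqref{eq:cap}, for $j\le h$,
\begin{equation}\label{eq:boundary}
v_0(j)\le\exp(0.7kJ),\qquad v_t(j)\le\exp(2kJ).
\end{equation}

Fix $H$ with $|H|=j<h$. For a state $m$ at time $t$ and a sample $z=(e,b)$, let
\[
Y(m,z)=\E_x\big[\ell_t^{H+z}(m,x)\,g(x)\,\phi_H(x)\,(1+\rho bx_e)\big].
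\]
The definition of $w_{t+1}$ gives
\[
w_{t+1}(x)\,\one[\Gamma_{t+1}+H\text{ is sparse}]\le w_t(x)\,\one[\Gamma_t+H+z_{t+1}\text{ is sparse}]\,(1+\rho b_{t+1}x_{e_{t+1}}).
\]
Conditioning first on $(M_t,z_{t+1})$ yields $X_{t+1}^H(M_{t+1})\le\E_Q[Y(M_t,z_{t+1})\mid M_{t+1}]$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E_Q\big[X_{t+1}^H(M_{t+1})^k\big]\le\E_Q\big[Y(M_t,z_{t+1})^k\big].
\end{equation}

Now fix $m$ and write $X=X_t^H(m)$. If $X=0$, then $Y(m,z)=0$ for all $z$. So assume $X>0$, which implies that $H$ is sparse. Let $\nu$ be the distribution with density $\ell_t^H(m,\cdot)g\phi_H/X$. For a sample $z=(e,b)$, define $X'\le X$ and $a\in[-1,1]$ by
\[
X'=\E_x[\ell_t^{H+z}g\phi_H],\qquad aX'=\E_x[\ell_t^{H+z}g\phi_H\,bx_e],
\]
with $a=0$ if $X'=0$. Then
\[
Y(m,z)=X'(1+\rho a),\qquad X_t^{H+z}(m)=X'(1+\beta a).
\]
Call $z$ \emph{heavy} if $\rho a>1/k$, and \emph{light} otherwise.

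\emph{Heavy samples.} Here $0<\beta a\le1$, so
\[
\ln\frac{1+\beta a}{1+\rho a}\ge\frac{\beta a}2-\rho a\ge\frac{\beta a}4=4\rho a\ln n\ge\frac{4\ln n}k .
\]
Hence $Y(m,z)^k\le n^{-4}X_t^{H+z}(m)^k$.

\emph{Light samples.} Here $Y(m,z)\le X(1+1/k)$. Since $\ell_t^{H+z}\le\ell_t^H$, we also have $Y(m,z)\le X(1+\rho b\,\nu(x_e))$. Writing $y=k\rho b\,\nu(x_e)$, we get
\[
Y(m,z)^k\le X^k\exp(\min\{1,y\})\le X^k(1+y+y^2).
\]
If $X<1$, the middle expression is at most $3$. If $X\ge1$, then \eqref{eq:cap} and Claim~\ref{clm:sparse} give
\[
D(\nu)\le2\ln\big(2\exp(J)\,\|g\|_\infty\|\phi_H\|_2\big)\le5J,
\]
and so $\sum_e\nu(x_e)^2\le30C_0J^2$ by Lemma~\ref{lem:level2}. The quantity $1+y+y^2$ is nonnegative for every $z$, and $y$ has mean zero for uniform $z$. Thus the light samples contribute at most $(1+\kappa)X^k$ to $\E_z[Y(m,z)^k]$, where $\kappa=30C_0k^2\rho^2J^2/N$.

Combining the two cases with \eqref{eq:jensen}, we obtain for $j<h$
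\[
v_{t+1}(j)\le(1+\kappa)v_t(j)+3+n^{-4}v_t(j+1).
\]
Let $u_t=\max_{0\le j\le h}\exp(-j)v_t(j)$. By \eqref{eq:boundary} and the choice of $h$, the term $j=h$ is always at most $1$. Therefore $u_{t+1}\le(1+\kappa+3n^{-4})u_t+3$. Since $kJ\le21S$, we have
\[
T\kappa=30C_0(kJ)^2\rho^2p\le630\,C_0\,c_1\cdot kJ\le0.05\,kJ
\]
when $c_1$ is small. Using $T\le n^3$ and $kJ\ge20\ln n$, we conclude that
\[
v_t(0)\le u_t\le\exp(0.05kJ+1)\big(\exp(0.7kJ)+3n^3\big)\le\exp(0.8kJ).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
We first show that the truncation removes very little mass. For a state $m$ at time $t$, let $B_{t,m}=\{x:\ell_t(m,x)>\exp(J)\}$. Suppose that $\Pr_x[B_{t,m}]\ge\exp(-1.2J)$. Apply Claim~\ref{clm:moment} with $B=B_{t,m}$. The state $m$ alone contributes at least $Q_t(m)\exp(kJ)$ to the moment, so $Q_t(m)\le\exp(-0.2kJ)\le\exp(-4S)$. There are at most $\exp(S)$ such states. By \eqref{eq:cap}, the mass removed at time $t$ by the first indicator in $w_{t+1}$ is
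\[
\sum_mQ_t(m)\,\E_x\big[\ell_t(m,x)\one_{B_{t,m}}(x)\big]\le2\exp(J)\big(\exp(-1.2J)+\exp(-3S)\big)\le4n^{-10},
\]
where we used $50\ln n\le J\le S$. Over all times, the second indicator removes at most the $P$-probability that $\Gamma_T$ is not sparse. Hence, for every $t\le T$,
\begin{equation}\label{eq:lost}
\E_Q\E_x\big[L_t(M_t,x)-\ell_t(M_t,x)\big]\le4Tn^{-10}+2n^{-6}\le n^{-5}.
\end{equation}

Under $P$, the pair $(M_t,x)$ has density $L_t$ with respect to the product of $Q_t$ and the uniform distribution. Wherever $L_t>4\exp(J)$, inequality \eqref{eq:cap} gives $L_t\le2(L_t-\ell_t)$. So by \eqref{eq:lost}, $P[L_t(M_t,x)>4\exp(J)]\le2n^{-5}$. By Markov's inequality, $P[Q_t(M_t)/P_t(M_t)>\exp(J)]\le\exp(-J)\le n^{-5}$. The logarithm of the posterior density at the true $x$ is
\[
\imath=\ln\big(2^n\mu_{t,M_t}(x)\big)=\ln L_t(M_t,x)+\ln\frac{Q_t(M_t)}{P_t(M_t)}.
\]
Thus $\imath\le3J$ except with probability $3n^{-5}$, and $\imath\le n$ always. Since $0\le D_t=\E_P[\imath\mid M_t]$, Jensen's inequality gives
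\[
\E_P[D_t^2]\le\E_P[\max\{\imath,0\}^2]\le9J^2+3n^{-3}.\qedhere
\]
\end{proof}

\subsection{Repeated queries}\label{sec:repeat}

In this subsection the samples arrive in continuous time, during an interval $[0,\tau]$. They are read by a deterministic finite automaton with at most $\exp(S)$ states, where $S\ge1$. The automaton makes one transition per arrival, and it accepts or rejects according to its state at time $\tau$. Put
\[
\mathcal E(\tau,S)=\begin{cases}\sqrt{\tau S}&\text{if }\tau\le1,\\ \tau S&\text{if }\tau>1.\end{cases}
\]

\paragraph{The interpolation.}
For $x\in\{\pm1\}^n$ and $\theta\in[0,\rho]$, consider the following experiment. Draw the signs $A_e$ independently with means $\theta x_e$. Then, independently for each $e$, let the symbol $(e,A_e)$ arrive as a Poisson process with rate
\begin{equation}\label{eq:rates}
r_e=\frac{1+\rho A_ex_e}{1+\theta A_ex_e}\in\left[\tfrac12,\tfrac32\right].
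\end{equation}
Let $F_x(\theta)$ be the probability that the automaton accepts. At $\theta=\rho$ the graph is planted and all rates equal $1$. At $\theta=0$ the graph is uniformly random, and only the rates depend on $x$.

\begin{lemma}\label{lem:transfer}
For every $x$, $|F_x(\rho)-F_x(0)|=O(\rho\,\mathcal E(\tau,S))$.
\end{lemma}

The proof rests on the following statement, in which there is no graph.

\begin{lemma}\label{lem:linear}
Let the symbols $i$ of a finite alphabet arrive as independent Poisson processes with rates $r_i\in(0,2]$. Let $f(r)$ be the acceptance probability, and let $r^{-i}$ be the vector $r$ with $r_i$ replaced by $0$. Then for all coefficients $|c_i|\le1$,
\[
\Big|\sum_ic_i\big(f(r)-f(r^{-i})-r_i\partial_if(r)\big)\Big|=O(\mathcal E(\tau,S)).
\]
\end{lemma}

\begin{proof}
Let $Z_i(t)$ count the arrivals of $i$, let $M_t$ be the state at time $t$, and let $\Phi\in\{0,1\}$ indicate acceptance. Multiplying $r_i$ by $\alpha\ge0$ reweights the process by the likelihood ratio $\alpha^{Z_i(\tau)}\exp((1-\alpha)r_i\tau)$. Setting $\alpha=0$, and differentiating at $\alpha=1$, we get
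\[
f(r)-f(r^{-i})-r_i\partial_if(r)=\E\big[\Phi\,(1-Y_i-\tilde Z_i(\tau))\big],
\qquad Y_i=\exp(r_i\tau)\,\one[Z_i(\tau)=0].
\]
Cut $[0,\tau]$ into $K=\lceil\tau\rceil$ epochs of equal length, with endpoints $t_0<\dots<t_K$. For $t\in(t_{j-1},t_j]$ let
\[
y_i(t)=\exp\big(r_i(t-t_{j-1})\big)\,\one[Z_i(t)=Z_i(t_{j-1})],
\]
and put $Y_{i,j}=y_i(t_j)$, so that $Y_i=\prod_jY_{i,j}$. For each fixed $t$, the variables $y_i(t)-1$ are independent, have mean zero, and are bounded by $8$ in absolute value. We split
\[
1-Y_i-\tilde Z_i(\tau)=\underbrace{\sum_j(1-Y_{i,j})-\tilde Z_i(\tau)}_{U_i}\ -\ \underbrace{\Big(\prod_jY_{i,j}-1-\sum_j(Y_{i,j}-1)\Big)}_{W_i}.
\]
If $\tau\le1$, then $W_i=0$. It therefore suffices to bound the contribution of the $U_i$ by $O(\sqrt{\tau S})$ and that of the $W_i$ by $O(KS)$.

\emph{The terms $U_i$.} Inside an epoch, $dy_i=-y_i(t-)\,d\tilde Z_i$. Hence $U_i=\int_0^\tau(y_i(t-)-1)\,d\tilde Z_i(t)$. Let $v_t(m)$ be the acceptance probability when the automaton is in state $m$ at time $t$. Let $\Delta_i(t,m)=v_t(m')-v_t(m)$, where $m'$ is the state reached from $m$ on symbol $i$. The backward equation $\partial_tv_t(m)=-\sum_ir_i\Delta_i(t,m)$ gives
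\[
\Phi-\E\Phi=\sum_i\int_0^\tau\Delta_i(t,M_{t-})\,d\tilde Z_i(t).
\]
By \eqref{eq:isometry}, $\sum_ir_i\int_0^\tau\E[\Delta_i(t,M_t)^2]\,dt=\operatorname{Var}\Phi\le1$. Using \eqref{eq:isometry} again and conditioning on $M_t$,
\[
\sum_ic_i\E[\Phi U_i]=\sum_ic_ir_i\int_0^\tau\E\Big[\Delta_i(t,M_t)\,\E[y_i(t)-1\mid M_t]\Big]\,dt .
\]
By Cauchy--Schwarz and Lemma~\ref{lem:level1}, the absolute value of this sum is at most $\sqrt{2\tau\cdot128S}$.

\emph{The terms $W_i$.} Let $\Pi=(M_{t_0},\dots,M_{t_K})$. The event $\Pi=(m_0,\dots,m_K)$ says that, for each $j$, the arrivals of epoch $j$ lead from $m_{j-1}$ to $m_j$. So the epochs remain independent given $\Pi$, and the law of epoch $j$ depends only on $(m_{j-1},m_j)$. With $\xi_{i,j}=\E[Y_{i,j}-1\mid M_{t_{j-1}},M_{t_j}]\ge-1$, it follows that
\[
R_i:=\E[W_i\mid\Pi]=\prod_j(1+\xi_{i,j})-1-\sum_j\xi_{i,j}.
\]
Epoch $j$ is independent of the earlier states, so $(\xi_{i,j})_j$ is a martingale difference sequence. Write $a=\sum_j\xi_{i,j}$ and $b=\sum_j\xi_{i,j}^2$. Then $\E[a^2]=\E[b]$ and $\E[R_i]=0$.

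If $b\le1/4$, then $\ln(1+\xi_{i,j})\ge\xi_{i,j}-\xi_{i,j}^2$ for all $j$. The product is then at least $\exp(a-b)\ge1+a-b$, and so $-R_i\le b$. If $b>1/4$, then $-R_i\le1+|a|\le6b+a^2/2$, because the product is nonnegative. Since $\Phi\in\{0,1\}$ is determined by $\Pi$ and $\E[R_i]=0$,
\[
|\E[\Phi W_i]|=|\E[\Phi R_i]|\le\E[\max\{-R_i,0\}]\le7\sum_j\E[\xi_{i,j}^2].
\]
The pair $(M_{t_{j-1}},M_{t_j})$ takes at most $\exp(2S)$ values. Lemma~\ref{lem:level1} thus gives $\sum_i\E[\xi_{i,j}^2]\le256S$ for each $j$, and $\sum_i|\E[\Phi W_i]|=O(KS)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Put $\sigma_e=A_ex_e$. These signs are independent, and $\sigma_e$ takes each value $\sigma\in\{\pm1\}$ with probability $(1+\theta\sigma)/2$. Let $f_A(r)$ be the acceptance probability for the graph $A$ and the rate vector $r$. By \eqref{eq:rates}, $\partial_\theta r_e=-r_e\sigma_e/(1+\theta\sigma_e)$. Differentiating both the law of $A$ and the rates gives
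\[
F_x'(\theta)=\E_A\sum_e\frac{\sigma_e}{1+\theta\sigma_e}\big(f_A(r)-r_e\partial_ef_A(r)\big).
\]
If the pair $e$ never arrives, its sign is irrelevant, so $f_A(r^{-e})$ does not depend on $\sigma_e$. Also $\E[\sigma_e/(1+\theta\sigma_e)]=0$. We may therefore subtract $f_A(r^{-e})$ inside the parentheses without changing the expectation. The coefficients satisfy $|\sigma_e/(1+\theta\sigma_e)|\le2$. Lemma~\ref{lem:linear}, applied to each fixed $A$, gives $|F_x'(\theta)|=O(\mathcal E(\tau,S))$. Integrate over $\theta\in[0,\rho]$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:indist}]
By averaging, it is enough to consider deterministic algorithms. The case $q=0$ is trivial. Otherwise we may multiply $q$ by $1000$, by adding ignored queries and adjusting $c$, so we assume $q\ge1000$. Since $\rho\ge n^{-1/2}$, the first hypothesis gives $8q\le n^3$.

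Turn the algorithm into an automaton whose state also records the number of samples read. The automaton halts after $q$ samples, and rejects if it has received fewer. It has at most $(q+1)2^s\le\exp(S)$ states, where $S=4s\ge\ln n$. Run it for time $\tau=2q/N$. Let $\alpha_Y$ and $\alpha_N$ be the acceptance probabilities of the original algorithm. Let $F_N$ be the acceptance probability of the automaton when $A$ is uniform and all rates equal $1$. We show that consecutive terms in the sequence
\[
\alpha_Y,\qquad\E_xF_x(\rho),\qquad\E_xF_x(0),\qquad F_N,\qquad\alpha_N
\]
are close.

\emph{The two ends.} When all rates equal $1$, the arrivals are independent uniform queries, and their number is Poisson with mean $2q$. By Chebyshev's inequality, this number is less than $q$ with probability at most $2/q$. Hence $|\alpha_Y-\E_xF_x(\rho)|\le0.002$ and $|F_N-\alpha_N|\le0.002$.

\emph{Moving the bias into the rates.} Either alternative in the hypothesis implies $q\le cn^2/(s\rho^2)$. If $\tau\le1$, this gives $\rho\,\mathcal E(\tau,S)=O(\sqrt c)$. If $\tau>1$, then $cn^2\le q/2$ for small $c$. The first hypothesis then gives $q\le2cn^2/(s\rho)$, so $\rho\,\mathcal E(\tau,S)=O(c)$. By Lemma~\ref{lem:transfer}, $|\E_xF_x(\rho)-\E_xF_x(0)|\le1/20$ when $c$ is small.

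\emph{Removing the bias from the rates.} Let each of the $2N$ symbols $(e,b)$ arrive with rate $1+\rho bx_e$ in the planted case, and with rate $1$ in the null case. In both cases the number $T$ of arrivals is Poisson with mean $4q$, independently of $x$. Given $T$, the arrivals are distributed as $P$ and as $Q$, respectively, in the notation of Section~\ref{sec:fresh}.

For a fixed graph $A$, consider the program that passes a sample $(e,b)$ to the automaton if $b=A_e$ and ignores it otherwise. The graph is built into the transitions, so the width is at most $\exp(S)$. The automaton receives $(e,A_e)$ with rate $1+\rho A_ex_e$ in the planted case, and with rate $1$ in the null case. Averaged over a uniform $A$, the acceptance probabilities are therefore exactly $\E_xF_x(0)$ and $F_N$. When $c$ is small, Lemma~\ref{lem:fresh} applies to every $A$ and every $T\le8q$. Moreover, $\Pr[T>8q]\le0.001$. Hence $|\E_xF_x(0)-F_N|\le1/20+0.001$.

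The four bounds add up to less than $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho=10\veps$, and accept when the estimate is below the midpoint of the numbers $a$ and $b$ from Lemma~\ref{lem:gap}. This distinguishes $\GY$ from $\GN$ with advantage at least $1/3-o(1)>1/4$. If (a) or (b) failed for a sufficiently small constant $c$, the hypotheses of Proposition~\ref{prop:indist} would hold, which is a contradiction.
\end{proof}

\section{A matching algorithm for constant error}

In this section, implied constants may depend on $\veps$ and $\delta$, but not on $n$ or $s$.

\begin{theorem}\label{thm:upper}
For all $\veps,\delta>0$ there is a constant $C$ such that the following holds for $s\ge C\log n$. There is a randomized algorithm with $s$ bits of memory and at most $C(n^{1+\delta}+n^2\log^2n/s^2)$ random queries that, on every $n$-vertex graph $G$, estimates $\OPT(G)$ within $\veps n^2$ with probability at least $2/3$.
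\end{theorem}

The proof uses two lemmas. The first gives access to the matrices $A^{(\ell)}=A^\ell/n^{\ell-1}$, whose entries lie in $[-1,1]$. The second is a consequence of a known sampling theorem.

\begin{lemma}\label{lem:path}
Fix integers $d\ge1$ and $\ell\ge2d+1$. Let $B\ge1$ be an integer with $m:=B^d\le\sqrt n$. Given distinct vertices $u,v$, one can generate a random sign with mean $A^{(\ell)}_{uv}+O(1/n)$, using $O(m\log n)$ bits and $O(nB+n^2/m^2)$ random queries in expectation.
\end{lemma}

\begin{proof}
We grow two disjoint trees, rooted at $u$ and $v$. The tree of $v$ has $d$ levels below the root, of sizes $B,B^2,\dots,B^d$. The tree of $u$ has $\ell-1-2d$ levels of size one below the root, followed by $d$ levels of sizes $B,B^2,\dots,B^d$.

The levels are filled one after another. Whenever a query joins a vertex of the previous level to a vertex outside both trees, we attach the new vertex. We store it with the product of the signs on its path to the root. The trees have $O(m)\le n/2$ vertices. So if the previous level has size $a$, each query succeeds with probability at least $a/n$. The new level has size at most $aB$, and takes at most $nB$ queries in expectation.

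When both trees are complete, we wait for a query that joins their last levels. This takes $N/m^2$ queries in expectation. It completes a simple path with $\ell$ edges from $u$ to $v$, and we output the product of the signs on this path.

The path depends only on the queried pairs, not on the answers. The procedure also commutes with every permutation of $V$ that fixes $u$ and $v$. Hence the path is uniform among the simple paths of length $\ell$ from $u$ to $v$. The entry $A^{(\ell)}_{uv}$ is the average of the same product over all sequences of $\ell-1$ interior vertices. All but an $O(1/n)$ fraction of these sequences give simple paths.
\end{proof}

\begin{lemma}\label{lem:sample}
For every $\eta>0$ and all sufficiently large $k$, the following holds for every graph $G$ on $n\ge k$ vertices. If $X$ is a uniformly random set of $k$ vertices, then $|\OPT(G)/n^2-\OPT(G[X])/k^2|\le\eta$ with probability at least $0.95$.
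\end{lemma}

\begin{proof}
Let $W_G:[0,1]^2\to\{0,1\}$ be the step function of $G$, and let $\|W\|_\square=\sup_{I,I'}|\int_{I\times I'}W|$, over measurable sets. The cut distance $\delta_\square(G,G')$ is the infimum of $\|W_G-W'\|_\square$ over measure-preserving rearrangements $W'$ of $W_{G'}$. The sampling theorem of \cite[Theorem~2.9]{BCLSV08} states that $\delta_\square(G,G[X])=O(1/\sqrt{\log k})$ with probability tending to $1$ as $k\to\infty$, uniformly in $G$. Define
\[
\Psi(W)=\frac12\int W-\frac12\sup_{\mathcal C}\sum_{C\in\mathcal C}\int_{C\times C}(2W-1),
\]
where $\mathcal C$ ranges over finite measurable partitions of $[0,1]$. The functional $\Psi$ is invariant under rearrangements.

Give each part of $\mathcal C$ an independent random sign, and let $\zeta$ be the resulting $\pm1$ function. Then $\sum_C\int_{C\times C}W=\E\int\zeta(s)\zeta(t)W(s,t)\,ds\,dt$, which has absolute value at most $4\|W\|_\square$. It follows that $|\Psi(W)-\Psi(W')|\le5\|W-W'\|_\square$.

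Finally, a measurable partition splits each vertex fractionally among clusters. Rounding the vertices independently preserves, in expectation, the contribution of every pair of distinct vertices. The diagonal blocks have total measure $1/n$. Hence $\Psi(W_G)=\OPT(G)/n^2+O(1/n)$, and likewise for $G[X]$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d=\lceil1/\delta\rceil$, and let $\eta\in(0,1)$ be a small constant depending on $\veps$. Choose an integer $r$ with $d(1-\eta^2)^r\le\eta$, and let
\[
\varphi(y)=y\big(1-(1-y^2)^r\big)^d=\sum_\ell\varphi_\ell\,y^\ell .
\]
Every monomial of $\varphi$ has degree at least $2d+1$. On $[-1,1]$ we have $|y-\varphi(y)|\le\min\{|y|,\eta\}$. Put $A'=n\varphi(A/n)=\sum_\ell\varphi_\ell A^{(\ell)}$ and $R=A-A'$. The entries of $A'$ and $R$ are bounded by the constant $\chi=1+\sum_\ell|\varphi_\ell|$. Since the eigenvalues of $A/n$ lie in $[-1,1]$,
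\[
\tr\big((R/n)^4\big)\le\eta^2\tr\big((A/n)^2\big)\le\eta^2 .
\]

The algorithm picks a uniformly random set $X$ of $k$ vertices, where $k$ is a constant that is large in terms of $\eta$ and $\chi$. A subscript $X$ denotes the principal submatrix. The quantity $\tr((R_X/k)^4)$ is the average of $R_{v_1v_2}R_{v_2v_3}R_{v_3v_4}R_{v_4v_1}$ over $X^4$, and at most a $6/k$ fraction of these tuples repeat a vertex. The same holds for $V$ in place of $X$. For large $k$, the expectation of this trace is therefore at most $2\eta^2$. By Markov's inequality, $\|R_X\|\le3\sqrt\eta\,k$ with probability at least $0.95$.

Using a constant number of independent calls to Lemma~\ref{lem:path}, the algorithm estimates every off-diagonal entry of $A'_X$ within $\eta$. By Hoeffding's inequality, all the estimates are correct with probability at least $0.95$. Let $\hat A$ be the symmetric matrix of estimates, with zero diagonal. When both events hold,
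\[
\|\hat A-A_X\|\le\eta k+\chi+3\sqrt\eta\,k\le5\sqrt\eta\,k .
\]
The algorithm evaluates formula \eqref{eq:opt} for the $k\times k$ matrix $\hat A$, with $\binom k2$ in place of $N$, and multiplies the result by $n^2/k^2$. By \eqref{eq:spectral} and Lemma~\ref{lem:sample}, the error is at most $(5\sqrt\eta+\eta)n^2\le\veps n^2$ with probability at least $0.85$.

It remains to choose $B$. Take the largest integer with $B^d\le\min\{\sqrt n,\,c's/\log n\}$, where $c'$ is a small constant. Such a $B\ge1$ exists when $C$ is large. The calls are made one at a time, and the other data occupy $O(\log n)$ bits, so the memory is at most $s$. The expected number of queries is
\[
O\big(nB+n^2/B^{2d}\big)=O\big(n^{1+\delta}+n^2\log^2n/s^2\big).
\]
Stopping after $20$ times this many queries adds at most $0.05$ to the failure probability.
\end{proof}

\appendix

\section{Memory--query tradeoffs for max cut and minimum bisection}\label{app:cut}

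\begin{theorem}
For $20/\sqrt n\le\veps\le1/40$, both bounds of Theorem~\ref{thm:main} hold for estimating the size of the maximum cut within $\veps n^2$. For even $n$, they also hold for the size of the minimum bisection.
\end{theorem}

\begin{proof}
Take $\rho=20\veps$. The cut defined by $W\subseteq V$ has size $\frac12|W|(n-|W|)+\frac12\one_W^\top A\one_{V\setminus W}$. Under $\GN$ we have $\|A\|\le3\sqrt n$ with probability $1-o(1)$. In that case every cut has size at most $n^2/8+n^{3/2}$, and every bisection has size at least $n^2/8-n^{3/2}$. The complement of a graph from $\GN$ has the same distribution.

Under $\GY$, Chebyshev's inequality shows that the following hold together with probability at least $0.99-o(1)$:
\begin{itemize}
\item $|\sum_vx_v|\le10\sqrt n$;
\item the cut defined by $x$ has size at most $(1-\rho)n^2/8+n^{3/2}$ in $G$;
\item the same cut has size at least $(1+\rho)n^2/8-n^{3/2}$ in the complement of $G$.
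\end{itemize}
Moving at most $5\sqrt n$ vertices turns this cut into a bisection, and changes its size by at most $5n^{3/2}$. So the two distributions are separated by at least $2.5\veps n^2-7n^{3/2}>2\veps n^2$, both in the minimum bisection of $G$ and in the maximum cut of its complement. An estimator for either value gives a distinguisher with advantage greater than $1/4$, and Proposition~\ref{prop:indist} applies.
\end{proof}

\section{Proof of the level-two inequality on sparse graphs}\label{app:level2}

\begin{proof}[Proof of Lemma~\ref{lem:level2}]
We start with the moment bound behind the Hanson--Wright inequality \cite{RV13}. Let $B$ be symmetric with $\|B\|\le1/32$, and let $B_0$ be its off-diagonal part. The eigenvalues $\gamma_i$ of $B_0$ satisfy $|\gamma_i|\le1/16$. Let $x'$ be an independent copy of $x$, and let $g,g'$ be independent standard Gaussian vectors. Decoupling \cite[Theorem~6.1.1]{Ver18}, followed by two uses of $\cosh t\le\exp(t^2/2)$, gives
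\begin{align*}
\E_x\exp(x^\top B_0x)&\le\E\exp(4x^\top B_0x')\le\E\exp(4g^\top B_0g')\\
&=\prod_i(1-16\gamma_i^2)^{-1/2}\le\exp(16\|B\|_F^2).
\end{align*}

Write $D=D(\nu)$ and $\Sigma=\nu(xx^\top)$. The matrix $\Sigma$ is positive semidefinite with unit diagonal. Let $\Sigma-I=\sum_i\eta_iu_iu_i^\top$ be a spectral decomposition, so that $\eta_i\ge-1$. Take $B=\frac1{32}\sum_i\min\{\eta_i,1\}\,u_iu_i^\top$. Then $\nu(x^\top B_0x)=\tr(B(\Sigma-I))$, and \eqref{eq:gibbs} gives
\[
D\ge\frac1{32}\sum_i\eta_i\min\{\eta_i,1\}-\frac1{64}\sum_i\min\{\eta_i,1\}^2\ge\frac1{64}\sum_i\eta_i\min\{\eta_i,1\}.
\]
Split $\Sigma-I=F_1+F_2$, where $F_1$ collects the eigenvalues $\eta_i\le1$ and $F_2$ the rest. Then
\[
\|F_1\|_F^2\le64D,\qquad\tr F_2\le64D,\qquad0\preceq F_2\preceq\Sigma .
\]

The sparsity condition for sets of size two shows that each pair occurs at most $4p+2\lambda$ times in $\Gamma$. Hence
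\[
\sum_{e\in\Gamma}(F_1)_e^2\le64(4p+2\lambda)D.
\]
For $F_2$, let $\omega_v=(F_2)_{vv}\in[0,1]$ and $\omega=\tr F_2$. Positive semidefiniteness gives $(F_2)_{uv}^2\le\omega_u\omega_v$. Let $W$ contain each vertex $v$ independently with probability $\omega_v$. Then $\sum_{\{u,v\}\in\Gamma}\omega_u\omega_v$ is the expected number of pairs of $\Gamma$ inside $W$, so
\[
\sum_{e\in\Gamma}(F_2)_e^2\le\E\big[p|W|^2+\lambda|W|\big]\le p(\omega^2+\omega)+\lambda\omega .
\]
Since $\nu(x_e)^2\le2(F_1)_e^2+2(F_2)_e^2$ and $\omega\le64D$, the inequality holds with $C_0=2^{13}$. The set of all pairs is $(1,0)$-sparse, which gives the last statement of the lemma.
\end{proof}

\end{document}
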